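\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ch}{\mathsf C}
\newcommand{\Sh}{\mathsf S}
\newcommand{\Kh}{\mathsf K}

\title{Sequential firing in threshold-linear networks: existence and stability of periodic orbits on a directed cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When inhibitory threshold-linear neurons are wired along a directed cycle, simulations show them firing one after another in a stable rhythm. This is the basic example of a dynamic attractor in a combinatorial threshold-linear network. To our knowledge, its existence had been established only for three neurons, with numerical assistance. In this work we prove that the directed $n$-cycle has a sequential periodic orbit for every $n\ge3$ and throughout the legal parameter range. We then reduce the Floquet problem of the orbit to a $3\times3$ determinant, whatever the length of the cycle. It follows that every cycle has an exponentially stable limit cycle at the standard parameters $\eps=1/4$, $\delta=1/2$, and at all legal parameters with $\delta$ sufficiently small or sufficiently large, uniformly in $n$. For three neurons, at the standard parameters or for small $\delta$, the limit cycle is unique and attracts every trajectory off the diagonal. Stability at the remaining parameters is not settled here. The proofs use no numerical integration.
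\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{combinatorial threshold-linear network} (CTLN) is a firing rate model whose weights are read off a directed graph \citep{MDIC}. The rates obey
\begin{equation}\label{eq:ctln}
\frac{dx_i}{dt}=-x_i+\Big[\theta+\sum_jW_{ij}x_j\Big]_+,\qquad
W_{ij}=\begin{cases}0,&i=j,\\-1+\eps,&j\to i,\\-1-\delta,&\text{otherwise},\end{cases}
\end{equation}
where $[u]_+=\max(u,0)$. The parameters are called \emph{legal} if $\theta,\delta>0$ and $0<\eps<\delta/(1+\delta)$. The values $\eps=1/4$, $\delta=1/2$ are called \emph{standard}. CTLNs serve as models of central pattern generators and of neural sequences \citep{CM23,PLCM}.

The fixed points of \eqref{eq:ctln} have an extensive theory \citep{CGM,CM23,Geneson}. Its oscillations are known mostly from simulation, even for the directed cycle $1\to2\to\cdots\to n\to1$, the prototype for the sequence generators of \citet{PLCM}. The closest earlier work is by \citet{BCRR}. They proved existence of periodic solutions in three-neuron networks by applying Kantorovich's theorem, with numerical input, to a system of transcendental equations, and they studied larger cyclic networks numerically. \citet{Lien} showed that the $3$-cycle is the only three-neuron CTLN with persistent dynamic activity, and \citet{YRT} computed the timing sensitivity of its oscillation. We know of no existence proof for any $n\ge4$, and of no uniqueness proof for $n=3$.

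The usual theory of cyclic systems does not close this gap. The Poincar\'e--Bendixson theorem of \citet{MPS} treats rings in which each unit is driven only by its predecessor; see \citet{BGP} for a recent neural application. \citet{HMS} obtained stable periodic orbits for the hypercycle, where the global coupling is multiplicative and can be scaled away. In \eqref{eq:ctln} every neuron inhibits every other, and this inhibition acts inside the rectifier.

In this paper we settle the existence problem for all $n$ and all legal parameters (Theorem~\ref{thm:exist}). The main step is a quadratic inequality which forces the oldest of three active neurons to stop firing before a fourth can start. Because the activity stays localized, the linearized problem reduces to three dimensions. We factor out the mode that only shifts the timing of the rhythm, and bound the remaining modes in terms of the times spent with one, two and three neurons firing. This gives exponential stability in three parameter regimes (Theorem~\ref{thm:stable}).

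We prove existence in \S\ref{sec:exist} and state the stability criterion in \S\ref{sec:linear}, in each case after reviewing the equations needed. The criterion is applied in \S\ref{sec:regimes}. Global dynamics for three neurons are described in \S\ref{sec:three}, and \S\ref{sec:discussion} discusses what remains open. Appendix~\ref{ap:symbols} lists the notation, and Appendices~\ref{ap:step}--\ref{ap:three} contain the longer proofs.

\section{Existence of sequential orbits}\label{sec:exist}

\begin{assumption}\label{ass}
Throughout, the graph is the directed $n$-cycle with $n\ge3$, indices are taken modulo $n$, and the parameters are legal. After rescaling $x$, we take $\theta=1$.
\end{assumption}

We abbreviate
\[
p=1-\eps,\quad b=1+\delta,\quad a=\delta+\eps,\quad \eta=\eps/a,\quad c=\delta^2+\delta\eps+\eps^2,\quad \omega=\sqrt{pb},
\]
and $\nu=pb-1$. Legality says that $\nu>0$, or equivalently $b\eta<1-\eta$. In particular $\eta<1/2$ and $p+b>2$. Note that $\frac34a^2\le c\le a^2$.

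\subsection{Review of the model in input coordinates}

Let $A=-W$. Its eigenvalues are $(n-1)b-a$ and $-b-a\lambda$, where $\lambda^n=1$ and $\lambda\ne1$, so $A$ is invertible. The inputs $y=\mathbf 1-Ax$ therefore satisfy the equivalent system
\begin{equation}\label{eq:y}
y'=\mathbf 1-y-Ar,\qquad r_j=[y_j]_+ .
\end{equation}
The cube $[-nb,1]^n$ is forward invariant. We say that neuron $j$ \emph{fires} when $y_j>0$, and we call $y_j'+y_j$ its \emph{drive}.

\begin{definition}\rm
A \emph{sequential orbit} with step $h>0$ is a solution of minimal period $nh$ such that $y_{j+1}(t+h)=y_j(t)$ for all $j$ and $t$.
\end{definition}

The rates $x_j(t)=\int_{-\infty}^te^{u-t}r_j(u)\,du$ on such an orbit are automatically nonnegative.

\subsection{Passing activity to the next neuron}

Suppose that $n\ge4$ and that only neurons $1,2,3$ may fire. Writing $z=r_3$, we have
\begin{equation}\label{eq:three}
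y_1'=1-y_1-br_2-bz,\qquad y_2'=1-y_2-pr_1-bz,\qquad y_3'=F-y_3 .
\end{equation}
Here and below,
\begin{align*}
F&=1-br_1-pr_2,\\
E&=(b^2-p)y_2-(b-p^2)y_1-(p+b-2),\\
H&=b(r_1+r_2)+pz-1 .
\end{align*}
The drive of every other neuron is at most $-H$. When $y_1,y_2\ge0$, differentiation gives
\begin{equation}\label{eq:FE}
F'=E-2F+b(b+p)z,\qquad E'=c+\nu F-b(b\delta-p\eps)z .
\end{equation}
For $n=3$, only the coefficients of $z$ in \eqref{eq:three} and \eqref{eq:FE} change. We follow solutions that start in
\[
\Omega=\{y\in[-nb,1]^n:\ y_j\le0\text{ for }j\ne1,2,\quad by_1+pr_2\ge1\}.
\]
This set is homeomorphic to a cube. It contains the state $x=(1,0,\dots,0)$.

\begin{lemma}\label{lem:step}
Let $n\ge4$ and $y(0)\in\Omega$. There is a first time $h>0$ at which $y_1=0$, and the following hold.
\begin{enumerate}
\item[(a)] $y_1'(h)<0$, and $y_j<0$ on $(0,h]$ for $j\ne1,2,3$.
\item[(b)] Each of $y_2,y_3$ has at most one zero in $(0,h]$ and, once positive, stays positive up to time $h$. Moreover $y_2(h)>0$, and neuron $3$ fires only when neuron $2$ does.
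\item[(c)] The map $\Pi:y(0)\mapsto(y_{j+1}(h))_j$ sends $\Omega$ continuously into itself.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{ap:step}. It also applies for $n=3$ as long as $y_3\le0$.

\begin{theorem}\label{thm:exist}
Under Assumption~\ref{ass}, the network has a sequential orbit. If $n\ge4$, it has one on which each neuron fires during a single interval per period, of length between $h$ and $3h$. If $n\ge4$, every solution starting in $\Omega$ recruits the neurons in cyclic order forever, with at most three firing at once.
\end{theorem}

\begin{proof}
For $n\ge4$, Brouwer's theorem gives a fixed point of $\Pi$. The remaining statements follow by iterating Lemma~\ref{lem:step}. The steps cannot accumulate, since $y_1\ge\eps/b$ on $\Omega$. The case $n=3$ is Theorem~\ref{thm:three}(a).
\end{proof}

For stability we will need to know how long the third neuron waits. Define
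\[
\Ch=\cosh\omega t,\qquad \Sh=\frac{\sinh\omega t}{\omega},\qquad \Kh=\frac{\Ch-1}{\omega^2},
\]
\[
\varphi(t)=\int_0^te^u\,\frac{\sinh^2((t-u)/2)}{\sinh^2(t/2)}\,du=\frac{e^t(t-\frac32)+2-\frac12e^{-t}}{e^t-2+e^{-t}} .
\]
The function $\varphi$ is increasing, because $\sinh$ is log-concave.

\begin{lemma}\label{lem:wait}
Let $n\ge3$ and $y(0)\in\Omega$. If exactly neurons $1$ and $2$ fire on $(0,t)$, where $t>0$, and $y_3(t)=0$, then $-E(0)\le c\,\varphi(t)$.
\end{lemma}

\begin{proof}
Solving \eqref{eq:FE} with $z=0$ gives
\[
e^ty_3(t)=y_3(0)+F(0)(\Sh-\Kh)+E(0)\Kh+c\int_0^te^u\,\Kh(t-u)\,du .
\]
The first two terms are nonpositive, since $\Sh\ge\Kh$. The ratio $\Kh(t-u)/\Kh(t)$ decreases with $\omega$, and $\omega>1$. So the integral is at most $\varphi(t)\Kh(t)$.
\end{proof}

\section{Linear stability of sequential orbits}\label{sec:linear}

\subsection{Review of the variational equation}\label{sec:review}

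The difference $\xi$ of two solutions of \eqref{eq:ctln} satisfies $\xi'=-\xi-\tilde D(t)A\xi$, with $\tilde D$ diagonal and $0\le\tilde D\le I$. Suppose that on a periodic orbit each $y_j$ vanishes only on a set of times of measure zero. As the second solution approaches the orbit, $\tilde D$ converges almost everywhere to $D=\operatorname{diag}(1_{y_j>0})$. So the flow is differentiable along the orbit, and $\Xi=e^t\xi$ obeys, to first order,
\begin{equation}\label{eq:var}
\Xi'=-D(t)A\,\Xi .
\end{equation}
As for smooth systems, the orbit is exponentially orbitally stable if the derivative of its Poincar\'e map has spectral radius less than one.

For a sequential orbit, define the matrix $G$ by $(G\,\Xi(0))_j=\Xi_{j+1}(h)$. The monodromy matrix is $e^{-nh}G^n$. A shift in timing corresponds to the eigenvector $x'(0)$, with eigenvalue $e^h$. Stability follows if this eigenvalue is simple and all others have smaller modulus.

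\subsection{Reduction to three neurons}

Consider the orbit of a fixed point of $\Pi$. Let $T_m$ be the time per step during which exactly $m$ neurons fire. Then $h=T_1+T_2+T_3$, and either $T_1=0$ or $T_3=0$. Put
\[
A_3=\begin{pmatrix}0&b&b\\p&0&b\\b&p&0\end{pmatrix},\qquad
S=\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix},
\]
\[
B=e^{T_3A_3}\,e^{T_2\operatorname{diag}(0,1,1)A_3}\,e^{T_1\operatorname{diag}(0,0,1)A_3},\qquad M=B^{-1}.
\]
The matrix $B$ is nonnegative, the first row of $M$ is that of $e^{-T_3A_3}$, and
\begin{equation}\label{eq:B2}
e^{t\operatorname{diag}(0,1,1)A_3}=\begin{pmatrix}1&0&0\\p\Sh+b^2\Kh&\Ch&b\Sh\\b\Sh+p^2\Kh&p\Sh&\Ch\end{pmatrix}.
\end{equation}
The silent neurons enter through two vectors that depend on a complex variable $\zeta$:
\[
k=A_3^{-1}\begin{pmatrix}p+b\vartheta\\b+b\vartheta\\b+b\vartheta\end{pmatrix},\qquad
q=\frac{k-\zeta Sk+\zeta^{n-3}e_3}{1+\zeta k_1},\qquad\text{where }\vartheta=\sum_{j=1}^{n-4}\zeta^j .
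\]
If $n=3$ and $T_3=0$, we use the same formula for $q$ with $k=0$. We show in Appendix~\ref{ap:det} that
\begin{equation}\label{eq:det}
\det(I-\zeta G)=\zeta(1+\zeta k_1)\Big(\frac1\zeta-M_{21}-M_{32}+\rho(\zeta)\Big),
\end{equation}
where
\[
\rho=\zeta\big[B_{31}-B_{32}q_1-B_{33}q_2+(B_{12}+B_{23})q_3\big]-(Mq)_1-\zeta^2q_3 .
\]

\begin{lemma}\label{lem:crit}
If $1+\zeta k_1\ne0$ and $|\rho'(\zeta)|<e^{2h}$ on the disc $|\zeta|\le e^{-h}$, then the orbit is exponentially stable.
\end{lemma}

\begin{proof}
The last factor in \eqref{eq:det} vanishes at $\zeta_0=e^{-h}$, and its derivative there is nonzero. For any other $\zeta\ne0$ in the disc,
\[
|\zeta^{-1}-\zeta_0^{-1}|\ge e^{2h}|\zeta-\zeta_0|>|\rho(\zeta)-\rho(\zeta_0)| .
\]
So $\zeta_0$ is a simple zero of $\det(I-\zeta G)$, and it is the only zero in the disc.
\end{proof}

\begin{remark}\label{rem:uniform}
The matrix $A_3/b$ has entries in $[0,1]$ and determinant $1+p^2/b^2$. Hence there is a disc about $0$ on which $1+\zeta k_1\ne0$ and $q,q'$ are bounded. Neither the disc nor the bounds depend on $n$, $\eps$ or $\delta$.
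\end{remark}

\begin{theorem}\label{thm:stable}
There are absolute constants $\delta_0,\delta_1>0$ such that, under Assumption~\ref{ass}, the network has an exponentially stable sequential orbit in each of the following cases:
\begin{enumerate}
\item[(a)] $\eps=1/4$ and $\delta=1/2$;
\item[(b)] $\delta\le\delta_0$;
\item[(c)] $\delta\ge\delta_1$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) for $n=3$ follow from Theorem~\ref{thm:three}. The other cases are proved in the next section.

\section{Applications to three parameter regimes}\label{sec:regimes}

\subsection{Standard parameters}

Let $n\ge4$. Here $p=3/4$, $b=3/2$, $c=7/16$, $\omega=3\sqrt2/4$ and $E=\frac32y_2-\frac{15}{16}y_1-\frac14$. We first show that $\Pi$ preserves the smaller topological cube
\[
\Omega'=\{y\in\Omega:\ y_1\ge5/8,\ y_2\le1/4\},
\]
and that $T_2\ge2$ and $T_3\le1.2$ there. Time with a single firing neuron only increases $y_1$, so we may take $y_2(0)\ge0$.

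\paragraph{Two neurons firing.}
The functions
\[
V=y_1+\sqrt2\,y_2,\qquad \Gamma=y_3+\tfrac32-2y_2-\tfrac12y_1
\]
satisfy $V'=1+\sqrt2-(1+\omega)V$ and $\Gamma'=-\Gamma$. Since $2/3\le V(0)\le1+\sqrt2/4$, we get
\[
y_1'\ge1-\omega V\ge-0.243-0.194e^{-2t},\qquad 1.16\le V\le1.1746\ \text{ for }t\ge2 .
\]
Thus $y_1$ cannot vanish by time $2$. Also $-E(0)/c>1.05>\varphi(2)$, so Lemma~\ref{lem:wait} gives $T_2\ge2$. If this phase ends with $y_1=0$, then $y_2=V/\sqrt2>5/8$ and $y_3\le0$, so the image lies in $\Omega'$.

Otherwise the phase ends with $y_3=0$. From $y_3(0)\le0$ and $y_1(0)\ge5/8$,
\[
\Gamma(0)\le\tfrac76-\tfrac43E(0)-\tfrac74y_1(0)\le\tfrac7{96}+\tfrac7{12}\varphi(T_2).
\]
For $t\ge2$ we have $\varphi(t)\le t-0.97$. Indeed, this says that $2t+0.06\le0.53e^t+(t-0.47)e^{-t}$, which holds at $t=2$, and the right side has the larger derivative. Hence
\[
\Gamma(T_2)\le\max_{t\ge2}\Big(\tfrac7{96}+\tfrac7{12}(t-0.97)\Big)e^{-t}<0.0913 .
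\]
So $2y_2+y_1/2\ge1.4087$ when neuron $3$ starts to fire. Together with $V\le1.1746$, this gives $y_1\le0.277$ and $y_2\ge0.63$.

\paragraph{Three neurons firing.}
This phase starts in the region $y_2\ge5/8$, $z+0.9y_1\le1/4$. On the two faces of the region, respectively,
\[
y_2'\ge0.6y_1,\qquad (z+0.9y_1)'=1.3125-0.285y_1-2.1y_2\le-0.285y_1 .
\]
So the solution stays in the region until $y_1=0$, and the image lies in $\Omega'$. Furthermore $f=z-y_1$ satisfies $f'=\frac12f+\frac34y_2\ge\frac12(f+\frac{15}{16})$. It starts at or above $-0.277$ and ends at or below $1/4$. Therefore $T_3\le2\log(1.1875/0.6605)<1.2$.

\paragraph{The criterion.}
Take a fixed point in $\Omega'$ and put $\sigma=T_1+T_2\ge2$, so that $e^{-h}<1/7$. Here $k=(1,0,\frac12)+\vartheta(\frac45,\frac25,\frac35)$. Using $\zeta^{n-3}=\zeta-(1-\zeta)\vartheta$, we find
\[
q=(1,0,\tfrac12)+g\,(1,\tfrac12,-\tfrac12),\qquad g=\frac{-\zeta+(0.8-1.2\zeta)\vartheta}{1+\zeta+0.8\zeta\vartheta}.
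\]
We claim that $|g'|\le1.4$ for $|\zeta|\le1/7$. For $n=4$ this is clear from $g=-\zeta/(1+\zeta)$. For $n\ge5$ the numerator is $-0.2\zeta$ plus higher powers with coefficients of modulus at most $1.2$. Its modulus is at most $0.06$, and that of its derivative at most $0.64$. The denominator has modulus at least $0.83$, and its derivative at most $1.3$. This proves the claim. Since $g(0)=0$, we also get $|(\zeta g)'|\le0.4$ and $|(\zeta^2q_3)'|\le0.2$.

The vector $v=(1,0.81,0.85)$ satisfies $A_3v\le2.5v$. The product of the last two factors of $B$ is bounded entrywise by \eqref{eq:B2} at $t=\sigma$. The columns of that matrix are at most $1.68$, $0.63$ and $0.88$ times $e^{\omega\sigma}v$. With $N=e^{2.5T_3+\omega\sigma}$, it follows that
\[
(B_{31},B_{32},B_{33},B_{12},B_{23})\le(1.43,\ 0.54,\ 0.75,\ 0.63,\ 0.72)\,N .
\]
The bracket in $\rho$ equals $\beta_0-g\beta_1$, where
\[
\beta_0=B_{31}-B_{32}+\tfrac12(B_{12}+B_{23}),\qquad \beta_1=B_{32}+\tfrac12(B_{33}+B_{12}+B_{23}).
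\]
Since $B\ge0$, we have $|\beta_0|\le2.11N$ and $\beta_1\le1.59N$. The entries of $e^{-T_3A_3}$ are bounded in modulus by those of $e^{T_3A_3}$, so $|(Mq')_1|\le1.4e^{2.5T_3}$. Altogether,
\[
e^{-2h}|\rho'|\le2.75\,e^{0.6-2(2-\omega)}+1.4\,e^{0.6-4}+0.2\,e^{-4}<0.83 .
\]
Lemma~\ref{lem:crit} now proves part (a) for $n\ge4$.

\subsection{Small $\delta$}

Let $n\ge4$ and take any fixed point of $\Pi$. All estimates below are uniform in $n$ and $\eps$. When two neurons begin to be the only ones firing, we have $F\le0$ and, by \eqref{eq:claims} in Appendix~\ref{ap:step} applied to the previous step, $y_2\le1/(1+b+p\eta)$. Hence at that time
\[
-E\ge\frac{b\delta+pa-(b^3-p^3)y_2}{b}\ge a\Big(\frac{1-\eta^2}{2+\eta}-O(\delta)\Big)\ge\frac a4 .
\]
Now $E'\le c$ while $F\le0$, and $F$ cannot become positive until $E\ge0$. So $T_2\ge1/(4a)$.

While three neurons fire, the quantity $R$ of Appendix~\ref{ap:step} is $O(a)$ and satisfies $R'\ge c$. So $T_3=O(1/a)$. The row sums of $A_3$ are at most $2b$. By \eqref{eq:B2} and Remark~\ref{rem:uniform},
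\[
e^{-2h}|\rho'|=O\big(e^{2\delta T_3-(2-\omega)T_2}\big)\longrightarrow0\qquad\text{as }\delta\to0 .
\]
This proves part (b) for $n\ge4$.

\subsection{Large $\delta$}

Let $n\ge3$ and let $b$ be large. We show that $\Pi$ is defined on the topological cube $\Omega''=\{y\in\Omega:y_2\le-b/4\}$ and preserves it, with $T_3=0$. Write $X=1-y_1$.

While neuron $1$ fires alone, $X\le e^{-t}$ and $y_2'=\eps+pX-y_2$. Therefore
\begin{equation}\label{eq:T1}
\eps e^{T_1}+T_1\ge b/4,
\end{equation}
and $T_1\to\infty$ as $b\to\infty$. Consequently
\[
y_3(T_1)\le(1-b)(1-e^{-T_1})+bT_1e^{-T_1}\le-b/3 .
\]
Once neuron $2$ fires,
\begin{equation}\label{eq:X}
X'=by_2-X,\qquad y_2'=\eps+pX-y_2\ge X-y_2 .
\end{equation}
While $X\le1/2$ we have $F\le-b/3$, so $y_3\le-b/3$. At a time $t$ after $X$ reaches $1/2$, comparison gives $X\ge\frac12e^{-t}\cosh(\sqrt b\,t)$. So $X$ reaches $1$ within a further time $2/\sqrt b$. Since $y_3'\le1-y_3$, we still have $y_3\le-b/4$ then. Thus $\Pi$ has a fixed point in $\Omega''$.

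At this fixed point $X(0)=1-y_2(h)\ge1/2$. Otherwise $y_2'\le1$ would give $y_2>1/4$ on $[h-\frac14,h]$, and $X$ would increase there by at least $(b/4-1)/4>1$. Solving \eqref{eq:X}, with $\Ch,\Sh,\Kh$ evaluated at $T_2$, gives
\[
e^{T_2}\ge\tfrac12e^{-T_1}\Ch+\eps b\Kh .
\]
Hence $\Ch\le2e^h$ and $\Ch=1+pb\Kh\le2e^{T_2}/\eps$. Since $\Sh,\Kh\le\Ch$, the five entries of $B$ that occur in $\rho$ are at most $3b(1+T_1)\Ch$. By \eqref{eq:T1},
\[
b(1+T_1)\Ch\le4(1+T_1)(\eps e^{T_1}+T_1)\Ch\le8(1+T_1)^2e^h=o(e^{2h}).
\]
The first row of $M$ is $(1,0,0)$. Remark~\ref{rem:uniform} and Lemma~\ref{lem:crit} complete the proof of part (c).

\section{Global dynamics of the three-neuron network}\label{sec:three}

For three neurons, the long-time dynamics can be projected onto a plane, and we can describe all trajectories. The diagonal $x_1=x_2=x_3$ is invariant, and solutions on it converge to the equilibrium.

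\begin{theorem}\label{thm:three}
Let $n=3$ under Assumption~\ref{ass}.
\begin{enumerate}
\item[(a)] The $\omega$-limit set of every trajectory off the diagonal contains a periodic orbit. Every nonconstant periodic orbit is sequential.
\item[(b)] At the standard parameters, and whenever $\delta$ is sufficiently small, there is exactly one nonconstant periodic orbit. It is exponentially stable and attracts every trajectory off the diagonal.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{ap:three}. It uses the planar reduction of \citet{Hirsch}, which we spell out because the vector field is only Lipschitz, and the area criterion of \citet{Muldowney}. Areas can grow when all three neurons fire, and they shrink otherwise. The work consists in bounding the fraction of time spent in the first state.

\section{Discussion}\label{sec:discussion}

We have shown that a directed cycle of any length generates a sequential rhythm throughout the legal parameter range. At the standard parameters, Theorem~\ref{thm:stable} confirms for every $n$ the stable limit cycle seen in simulations. Theorem~\ref{thm:three} adds uniqueness and global attraction for the $3$-cycle, beyond the existence results of \citet{BCRR}.

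Our results fall short of a complete stability theory. We have not proved stability for $\delta_0<\delta<\delta_1$, except at the standard parameters, and we have not computed $\delta_0$ or $\delta_1$. Lemma~\ref{lem:crit} holds at all legal parameters, so sharper bounds on $T_1,T_2,T_3$ may close this gap. For $n\ge4$ we make no claim of uniqueness or global attraction. It would also be of interest to treat the cyclic unions of \citet{PLCM}, in which each neuron is replaced by a subnetwork.

\appendix

\section{Table of symbols}\label{ap:symbols}

\begin{center}
\begin{tabular}{@{}cl@{}}
\toprule
\textbf{Symbol}&\textbf{Meaning}\\
\midrule
$p,\ b$&inhibition along an edge and along a non-edge\\
$a,\ \eta$&$\delta+\eps$ and $\eps/a$\\
$c,\ \nu,\ \omega$&$\delta^2+\delta\eps+\eps^2$, $pb-1$ and $\sqrt{pb}$\\
$y,\ r,\ z$&inputs, their positive parts, and $r_3$\\
$F,\ E$&drive of neuron $3$ and its companion in \eqref{eq:FE}\\
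$-H$&upper bound for the drive of neurons $4,\dots,n$\\
$\Omega,\ \Pi$&set of initial states and one-step map\\
$h,\ T_m$&step length and time per step with $m$ neurons firing\\
$G$&linearized step, multiplied by $e^h$\\
$M,\ B$&forward and backward three-neuron propagators\\
\bottomrule
\end{tabular}
\end{center}

\section{Proof of Lemma \ref{lem:step}}\label{ap:step}

We solve \eqref{eq:three} and show that $H>0$ for $t>0$, up to and including the first zero of $y_1$. The other inputs then stay negative, so this is the solution of the full system.

\paragraph{(i) Before $F$ becomes positive.}
If $y_2(0)<0$, then neuron $1$ fires alone at first. During this time $y_1'=1-y_1$, $H=-F>0$ for $t>0$, and $y_2'\ge\eps$. Let $t_0$ be the first time at which $y_2\ge0$.

After $t_0$, and as long as $F\le0$, we have $y_3\le0$, $y_1\ge\eps/b$ and $y_2'\ge\eps-y_2$. Hence $y_2>0$ and $H=ay_2-F>0$. Since $(y_2-py_1)'=\eps+\nu y_2\ge\eps$, the time $t_*=\inf\{t\ge t_0:F>0\}$ is finite. By \eqref{eq:FE}, $F$ does not vanish on an interval, so $y_3<0$ on $(0,t_*]$.

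At $t_*$ we have $F=0$ and $E=F'\ge0$. Also $y_2>0$, because $F=y_2=0$ would give $E=-(b\delta+pa)/b<0$. So $H(t_*)>0$.

\paragraph{(ii) A quadratic inequality.}
Let $h$ be the first time after $t_*$ at which one of $y_1,y_2,H$ vanishes. Put
\[
w=F-z,\qquad P=w+3z,\qquad R=E+(b^2+pb-2)z,
\]
and note that $H=ay_2-w-\eps z$. We claim that on $(t_*,h]$
\begin{equation}\label{eq:claims}
w>az,\qquad z\le\frac1{1+b+p\eta},\qquad R'\ge c,\qquad R^2\ge2cP+3b\delta\eps z^2 .
\end{equation}
In particular $R\ge0$ and $h$ is finite.

While $y_3<0$, \eqref{eq:FE} gives $F,E>0$, $R'\ge c$ and $(R^2-2cP)'=2\nu EF+4cF\ge0$. So \eqref{eq:claims} holds and $y_3$ increases. If $y_3$ reaches zero, it becomes positive, with $z'=w$. Immediately afterwards $w>az$. This is clear if the zero occurs after $t_*$. If it occurs at $t_*$, then $F$ is increasing just after $t_*$ by \eqref{eq:FE}, so $z\le(t-t_*)F$.

Consider the interval on which $w\ge az>0$ persists. There $H\ge0$ gives $y_2\ge(1+\eta)z$, and so
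\[
1\ge F+py_2\ge(1+b+p\eta)z .
\]
By \eqref{eq:FE}, $P'=R$ and
\[
R'=c+\big(\delta(2+\delta)+2\nu\big)w-\big(\delta^2(2+\delta)+b\eps^2\big)z\ \ge\ c+\frac{b\delta\eps}{a}\,w,
\]
where we used $z\le w/a$ and $b\eps<\delta$. Thus $(R^2-2cP)'=2R(R'-c)\ge0$, and $R^2\ge2cP\ge2c(3+a)z$.

Next, $2c(1+b+p\eta)>a^2(3+a)$. Since $c\ge\frac34a^2$, it suffices to check that $\delta/2+3p\eta/2>\eps$. This is clear if $\delta\ge2\eps$. Otherwise legality gives $\delta<1$ and $\eps<1/2$, so $a<3p$, and each of the two terms exceeds $\eps/2$.

Combining these bounds gives $R>a(3+a)z$. At a first time with $w=az>0$ we would have $(w-az)'=R-(3+a)w>0$, which is impossible. So $w>az$ persists up to time $h$. Finally, $2R(R'-c)\ge6b\delta\eps zz'$, and integration proves \eqref{eq:claims}.

\paragraph{(iii) If $H$ vanishes.}
We have $ay_2=H+w+\eps z>0$ at time $h$. Suppose that $H(h)=0$, so that $1=b(y_1+y_2)+pz$ and the left derivative of $H$ is nonpositive. If $z=0$, that derivative is $b(\delta+a)y_1+b\delta y_2>0$. So $z>0$, and
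\[
0\ge H'=b(\delta+a)y_1+(b\delta+pa)y_2-(2ab+p\eps)z .
\]
Hence $\kappa=y_2/z$ lies between
\[
\kappa_-=1+\eta\qquad\text{and}\qquad\kappa_+=\frac{2b+p\eta}{m},\quad\text{where } m=b(1-\eta)+p .
\]
Define
\[
L=(1+b\eta)\kappa+b+p-2\eta,\qquad U=a\kappa+2+p,\qquad Q=b\kappa+p .
\]
At time $h$ we have $R=azL-(b\delta+pa)y_1$, $P=zU$ and $1\ge zQ$. With $\hat c=c/a^2=1-\eta+\eta^2$, the last inequality in \eqref{eq:claims} gives
\begin{equation}\label{eq:bad}
L^2-2\hat c\,UQ\ge3b\eta(1-\eta).
\end{equation}

We show that \eqref{eq:bad} is false on $[\kappa_-,\kappa_+]$. Both $L/Q$ and $U/Q$ are affine functions of $1/Q$. So $(L^2-2\hat cUQ)/Q^2$ is convex in $1/Q$, and attains its maximum at an endpoint. Also $1/Q$ is smallest at $\kappa_+$. It is therefore enough to show that $L^2<2\hat cUQ$ at $\kappa_-$, and that \eqref{eq:bad} fails at $\kappa_+$. We substitute $b=1+a(1-\eta)$ and $p=1-a\eta$.

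\paragraph{(iv) The endpoint $\kappa_-$.}
Here
\[
L=3+\eta^2+a(1-\eta-\eta^3),\qquad U=3+a,\qquad Q=2+\eta+a(1-\eta-\eta^2).
\]
By Cauchy--Schwarz, $L^2/U\le\frac13(3+\eta^2)^2+a(1-\eta)^2$. For $0\le\eta\le1/2$,
\[
6\hat c(2+\eta)-(3+\eta^2)^2=3-6\eta+6\eta^3-\eta^4>0,\qquad (1-\eta)^2\le\tfrac32(1-\eta-\eta^2).
\]
Since $2\hat c\ge3/2$, we obtain $L^2<2\hat cUQ$.

\paragraph{(v) The endpoint $\kappa_+$.}
Put $s=1/2-\eta$, so that $\hat c=3/4+s^2$. Then $mL$, $mU$ and $mQ=2b^2+pb+p^2$ are quadratics in $a$. Their coefficients of $a^i$ are
\[
\begin{array}{c|ccc}
i&L_i&U_i&Q_i\\\hline
0&\frac{21}4+3s^2&\frac92+3s&4\\[2pt]
1&\frac32+8s+4s^3&1+6s+4s^2&1+8s\\[2pt]
2&\frac3{16}+\frac s4+3s^2-s^3+s^4&\frac78+\frac74s+\frac12s^2+s^3&\frac12+s+4s^2
\end{array}
\]
By Cauchy--Schwarz, $(mL)^2\le mQ\sum_ia^iL_i^2/Q_i$. With $\Delta_i=2\hat cU_i-L_i^2/Q_i$, it suffices to prove that
\begin{equation}\label{eq:goal}
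\Delta_0+\Delta_1a+\Delta_2a^2+\frac{3b\eta(1-\eta)m^2}{2b^2+pb+p^2}>0 .
\end{equation}
For $0\le s\le1/2$,
\begin{align*}
\Delta_0&=-\tfrac9{64}+\tfrac92s+\tfrac98s^2+6s^3-\tfrac94s^4\ge-\tfrac9{64}+\tfrac92s,\\
(1+8s)(\Delta_1+\tfrac34)&=3s+16s^2+64s^3+40s^4+64s^5-16s^6\ge0 .
\end{align*}
Also $0\le L_2\le\frac34Q_2$, so $\Delta_2\ge\frac32U_2-\frac34L_2\ge\frac98$. As $\frac98a^2-\frac34a\ge-\frac18$, the first three terms of \eqref{eq:goal} sum to at least $\frac92s-\frac{17}{64}$. This is positive if $s\ge1/16$.

If $s<1/16$, then $\eta>7/16$. Legality gives $b<9/7$ and $m=b+p-b\eta>1+\eta>23/16$. The last term of \eqref{eq:goal} then exceeds
\[
3\cdot\frac{63}{256}\cdot\Big(\frac{23}{16}\Big)^2\cdot\frac{63}{274}>\frac13>\frac{17}{64}.
\]
This proves \eqref{eq:goal}, and so $H(h)>0$.

\paragraph{(vi) Conclusion.}
It follows that $y_1(h)=0$ and $y_1'(h)\le-H(h)<0$. Parts (a) and (b) follow from the steps above. Since $by_2+pr_3=1+H>1$ at time $h$, the shifted state lies in $\Omega$. The first zero of $y_1$ is transversal, so $h$ and $\Pi$ are continuous. \qed

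\section{Derivation of Equation \ref{eq:det}}\label{ap:det}

The spectrum of $G$ does not depend on the origin of time. Start the step when neuron $3$ begins to fire. The firing sets are then $\{1,2,3\}$, $\{2,3\}$ and $\{3\}$, for times $T_3$, $T_2$ and $T_1$ in that order. By \eqref{eq:var}, the components $\Xi_4,\dots,\Xi_n$ are constant during the step.

The equation $\Xi(0)=\zeta G\,\Xi(0)$ reads $\Xi_j(0)=\zeta\,\Xi_{j+1}(h)$. Let $u=(\Xi_1,\Xi_2,\Xi_3)(h)$. The equations for $j=4,\dots,n$ give
\[
\Xi_n=\zeta u_1,\quad \Xi_{n-1}=\zeta^2u_1,\quad\dots,\quad \Xi_4=\zeta^{n-3}u_1 .
\]
These equations form a triangular block of determinant one, so eliminating them does not change the determinant. The silent components contribute $\zeta u_1A_3k$ to the first three entries of $A\Xi$. Therefore $(\Xi_1,\Xi_2,\Xi_3)+\zeta u_1k$ is propagated by $M$. Its initial value is $\zeta Su+\zeta^{n-2}u_1e_3+\zeta u_1k$. This gives
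\begin{align*}
\det(I-\zeta G)&=\det\Big(I+\zeta ke_1^\top-\zeta M\big(S+(k+\zeta^{n-3}e_3)e_1^\top\big)\Big)\\
&=(1+\zeta k_1)\det(I-\zeta M\hat S),\qquad \hat S=S+qe_1^\top .
\end{align*}
For $n=3$ and $T_3=0$ there are no silent components to eliminate and the first row of $A$ is never used, so the same formula holds with $k=0$. The generators of $M$ have zero trace, so $\det M=1$. Hence
\[
\det(I-\zeta M\hat S)=1-\zeta\operatorname{tr}(M\hat S)+\zeta^2\operatorname{tr}(B\operatorname{adj}\hat S)-\zeta^3\det\hat S .
\]
Equation \eqref{eq:det} follows on substituting
\[
\operatorname{tr}(M\hat S)=M_{21}+M_{32}+(Mq)_1,\quad \det\hat S=q_3,\quad
\operatorname{adj}\hat S=\begin{pmatrix}0&0&1\\q_3&0&-q_1\\0&q_3&-q_2\end{pmatrix}.
\]

\section{Proof of Theorem \ref{thm:three}}\label{ap:three}

Let $\pi$ be the orthogonal projection along the diagonal, and put $\gamma=p+b-2>0$.

\paragraph{Rotation about the diagonal.}
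Put $d_j=y_j-y_{j-1}$ and $f_j=r_j-r_{j-1}$. Then $f_j$ lies between $0$ and $d_j$, and
\begin{equation}\label{eq:d}
d_j'=-d_j+bf_j+af_{j-1}.
\end{equation}
The lines $d_j=0$ divide the projected plane into six sectors. By \eqref{eq:d}, $d_j$ can change sign only to the sign of $d_{j-1}$. So the walls can be crossed in only one rotational direction, which moves the maximum from neuron $j$ to neuron $j+1$.

No periodic solution or equilibrium off the diagonal stays in one closed sector. To see this, suppose that $d_j\ge0$ and $d_{j\pm1}\le0$ at all times; the opposite signs are handled in the same way. Average \eqref{eq:d} over a period and use $\sum_if_i=0$. This gives
\[
\bar f_{j+1}\ge\bar d_{j+1}=p\bar f_{j+1}-a\bar f_{j-1}.
\]
Since $p<1$ and $\bar f_{j\pm1}\le0$, all the $\bar f_i$ vanish. Then all the $\bar d_i$ vanish, and so $d\equiv0$.

In particular the only equilibrium is $y^*=\mathbf 1/(1+p+b)$. The system is linear near $y^*$, with eigenvalues $-1-p-b$ and $(\gamma\pm i\sqrt3a)/2$. So its stable manifold is the diagonal.

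\paragraph{(a) Periodic orbits exist and are sequential.}
Solutions are bounded in forward time. Let $\mathcal A$ be the union of the orbits that are bounded for all time. The difference of two solutions satisfies $\xi'=-\xi-A\tilde D\xi$ with $\tilde D\ge0$. If $\xi(0)\ge0$, then $\xi(-t)\ge e^t\xi(0)$ for $t\ge0$. So the difference of two distinct points of $\mathcal A$ has entries of both signs. Hence $\pi$ is injective on $\mathcal A$ with a Lipschitz inverse, and the projected vector field extends to a Lipschitz field on the plane.

The $\omega$-limit set of a trajectory off the diagonal lies in $\mathcal A$ and is not $\{y^*\}$. If it contained the saddle $y^*$, it would contain another point of the diagonal, contradicting injectivity. By the Poincar\'e--Bendixson theorem, it therefore contains a periodic orbit.

Any nonconstant periodic orbit, of minimal period $T$, projects to a simple closed curve. By the rotation property, this curve winds once about the origin in the forward direction. Shifting the indices rotates the curve by $2\pi/3$ and preserves the enclosed area. So the two curves meet, and the two orbits coincide. Thus $y_{j+1}(t+h)=y_j(t)$ with $h=T/3$ or $h=2T/3$, and the direction of winding forces $h=T/3$.

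\paragraph{(b) Reduction to a bound on firing times.}
It suffices to prove that every nonconstant periodic orbit is exponentially stable. By (a), their basins are then disjoint open sets that cover the connected complement of the diagonal, so there is only one.

Fix such an orbit. Each $y_j$ vanishes only on a null set of times. Indeed, $F=0$ at almost every zero of $y_3$, and then $y_1>0$. Those of these times at which $y_2\le0$ have $y_1=1/b$ and $y_1'>0$, so they are isolated. At almost all of the others, $F'=0$, hence $E=0$, hence $E'=0$. This contradicts \eqref{eq:FE}. So \S\ref{sec:review} applies.

The cross product $Z$ of two solutions of the linearization of \eqref{eq:y} obeys $Z'=(-2I+DA^\top)Z$. When three neurons fire, the symmetric part of $DA^\top$ has largest eigenvalue $2+\gamma$. Otherwise that eigenvalue is at most the largest eigenvalue $\Lambda$ of
\[
\frac12\begin{pmatrix}0&p+b&b\\p+b&0&p\\b&p&0\end{pmatrix}.
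\]
Let $\tau$ be the time per period with three neurons firing, and let $\sigma=T-\tau$. One multiplier equals $1$, so the other two have modulus at most $e^{\gamma\tau-(2-\Lambda)\sigma}$. We must show that
\begin{equation}\label{eq:area}
\gamma\tau<(2-\Lambda)\sigma .
\end{equation}
Note that $\sigma>0$, because $|\pi y|^2$ grows at rate $\gamma$ in the positive octant. The total $\Sigma=\sum_jr_j$ satisfies $\Sigma'=1-\Sigma$ when one neuron fires and $\Sigma'=3-(1+p+b)\Sigma$ when three do. When two fire, $2-(1+b)\Sigma\le\Sigma'\le2-(1+p)\Sigma$. So on the orbit
\begin{equation}\label{eq:Sigma}
\frac2{1+b}\le\Sigma\le\frac2{1+p}.
\end{equation}

\paragraph{Small $\delta$.}
By \eqref{eq:Sigma}, $r'=O(\delta)$. When at most two neurons fire, $|\pi r|\ge\Sigma/3$, so $(\log|\pi r|^2)'=O(\delta)$. When three fire, this derivative is $\gamma$. Periodicity gives $\gamma\tau=O(\delta)\sigma$. Since $\Lambda\to(1+\sqrt3)/2$ as $\delta\to0$, \eqref{eq:area} follows.

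\paragraph{Standard parameters.}
Here $\gamma=1/4$, and $\Lambda$ is the largest root of $\lambda^3-\frac{63}{32}\lambda-\frac{81}{128}$, so $\Lambda<1.55$. We may assume that $\tau>0$. We show that each visit to the open positive octant lasts less than $2.46$ and is followed by at least $1.5$ time units outside it. This gives \eqref{eq:area}, since $2.46/4<0.45\cdot1.5$.

At the end of a visit, the state lies in $\Omega$ after relabeling. Apply Appendix~\ref{ap:step} repeatedly until three neurons fire again. After relabeling, every visit therefore begins with $y_3=0$ and $F,E\ge0$. Since $E+F/4=\frac{21}{16}(y_2-y_1)$, it begins with $y_2\ge y_1$. During the visit,
\[
y_j=\frac\Sigma3-\varrho\cos\Big(\alpha-\frac{2\pi j}3\Big),\qquad
\Sigma'=3-\frac{13}4\Sigma,\quad \varrho'=\frac\varrho8,\quad \alpha'=\frac{3\sqrt3}8 .
\]
Initially $0\le\alpha_0<\pi/2$ and $\Sigma_0=3\varrho_0\cos\alpha_0$. While $\alpha\le\pi$ we have $y_2\ge y_1$ and
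\[
y_3''=-\tfrac{13}4y_3'+\tfrac{21}{16}(y_2-y_1).
\]
So $y_3$ increases, and during this time the visit can end only with $y_1=0$.

By \eqref{eq:Sigma}, $\Sigma_0\ge4/5$, and hence $\Sigma\le\frac{15}{13}\Sigma_0$. Put $\beta=2\pi/3-\alpha$ and $\mu=1/(3\sqrt3)$. The condition $y_1\ge0$ implies
\[
e^{-\mu\beta}\cos\beta\le\tfrac{15}{13}\,e^{-2\pi\mu/3}\,e^{\mu\alpha_0}\cos\alpha_0\le\tfrac{15}{13}\,e^{-2\pi\mu/3+\mu^2/2}<0.79 .
\]
This fails at $\beta=1/2$. So the visit ends with $\beta>1/2$, after a time less than $8\mu(2\pi/3-1/2)<2.46$.

At the end of the visit, $(y_2-y_3)/\Sigma=\tan\beta/\sqrt3>0.315$. After shifting the indices, $y_2<0.343\Sigma$, and so
\[
-E>0.25+0.1\Sigma\ge0.33>c\,\varphi(1.5).
\]
By Lemma~\ref{lem:wait}, a third neuron cannot join the two active ones within time $1.5$. If the older of the two stops first, the next phase with two firing neurons starts with $y_2=0$ and $y_1\ge2/3$. Then $-E\ge2c$, and since $E'\le c$ while $F\le0$, that phase lasts at least $2$. In both cases the next visit is at least $1.5$ time units away. \qed

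\end{document}
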